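# A short proof of the Bartsch–Pistoia theorem on point vortex equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Pistoia proved that the Hamiltonian of three or four suitably counter-rotating vortices in a bounded planar domain has critical points, and that these persist under $C^1$-small perturbations. We give a short, self-contained proof that works for any number of vortices. Dilating a cluster of vortices about a boundary point always increases the energy, whatever the signs of the vortices and the shape of the cluster. This observation replaces the blow-up analysis of the original proof. It also removes a restrictive hypothesis from two theorems of Kuhl.

## 1. Setting and result

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded domain with $C^2$ boundary, and let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For small $\varepsilon_0>0$, the function $d$ is $C^2$ on $\{|d|<\varepsilon_0\}$ [GT, §14.6]. On this set let $\nu=\nabla d$, and let $u^*=u-2d(u)\nu(u)$ be the reflection of $u$ in the boundary. Put $\Omega_0=\{0<d<\varepsilon_0\}$.

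By the uniform exterior disc condition, we may take $\varepsilon_0$ so small that $|u^*-v|\ge d(u)$ for $u\in\Omega_0$ and $v\in\Omega$. Since $|u-u^*|=2d(u)$, the triangle inequality then gives
$$
\tfrac14\big(d(u)+|u-v|\big)\le |u^*-v|\le 2\big(d(u)+|u-v|\big). \tag{1}
$$

As in [BP], let $G(u,v)=g(u,v)-\frac1{2\pi}\log|u-v|$ be a *generalized Green function*. This means the following.

* **(A1)** $G$ is symmetric and bounded below.
* **(A2)** $g\in C^1(\Omega\times\Omega)$ is bounded above, and $h(u):=g(u,u)\to-\infty$ as $d(u)\to0$.
* **(A3)** For each $\varepsilon>0$, $G$ and $\nabla G$ are bounded on $\{|u-v|\ge\varepsilon\}$.
* **(A4)** The function $g(u,v)-\frac1{2\pi}\log|u^*-v|$ and its gradient are bounded on $\Omega_0\times\Omega_0$.

The model examples are the Dirichlet and hydrodynamic Green functions of a smooth domain.

Fix $N\ge2$, vorticities $\Gamma_1,\dots,\Gamma_N\in\mathbb R\setminus\{0\}$, and any $f\in C^1(\overline\Omega^N)$. On the configuration space $M=\{x\in\Omega^N: x_i\ne x_j\text{ for }i\ne j\}$ consider
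$$
H(x)=\sum_i\Gamma_i^2h(x_i)+\sum_{i\ne j}\Gamma_i\Gamma_jG(x_i,x_j)+f(x). \tag{2}
$$
For $I\subset\{1,\dots,N\}$ put
$$
Q(I)=\sum_{i,j\in I,\ i\ne j}\Gamma_i\Gamma_j=\Big(\sum_{i\in I}\Gamma_i\Big)^2-\sum_{i\in I}\Gamma_i^2 .
$$

**Theorem.** *Assume that*

* **(a)** *$Q(I)\neq0$ for every $I$ with $|I|\ge2$;*
* **(b)** *$Q(I)<0$ for every set $I$ of two or more consecutive indices.*

*Then the set $Z$ of critical points of $H$ is nonempty and compact. For every compact neighbourhood $K\subset M$ of $Z$ the following hold.*

1. *There is $\delta>0$ such that every $F\in C^1(M)$ with $\|F-H\|_{C^1(K)}<\delta$ has a critical point in $K$.*
2. *If $\|F_n-H\|_{C^1(K)}\to0$ and $x^n\in K$ is a critical point of $F_n$, then a subsequence of $(x^n)$ converges to a point of $Z$.*

### Previous results

Bartsch, Pistoia and Weth [BPW] treated $\Gamma_i=(-1)^i$ for $N=3,4$. Bartsch and Pistoia [BP, Theorems 2.2 and 2.3] repaired a gap in that work and extended it. They proved statements 1 and 2, for some compact $K$, when $N\in\{3,4\}$ and
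$$
\Gamma_i\Gamma_{i+1}<0\ \text{ for all } i<N,\qquad Q(I)<0\ \text{ whenever }|I|\ge3. \tag{BP}
$$
For $N=4$ they also assumed $|\Gamma_2|<|\Gamma_1|+|\Gamma_3|$ and $|\Gamma_3|<|\Gamma_2|+|\Gamma_4|$. Since $Q(\{i,j\})=2\Gamma_i\Gamma_j\neq0$, condition (BP) implies (a) and (b). So the Theorem contains both of their results in full.

Kuhl [K] obtained a critical point for arbitrary $N$, with $f=0$, assuming (a), alternating signs, monotone $|\Gamma_i|$, and
$$
\sum_{i\in I}\Gamma_i^2>\sum_{i,j\in I,\ i\ne j}|\Gamma_i\Gamma_j|\qquad\text{whenever }|I|\ge2. \tag{K}
$$
Condition (K) controls collisions at the boundary. It excludes $\Gamma_i=(-1)^i$, so his argument does not recover [BP]. He suggested that (K) should be unnecessary. On closed surfaces other than $S^2$ and $\mathbb RP^2$, where no boundary collisions occur, Ahmedou, Bartsch and Fiernkranz [ABF] obtained critical points under (a) alone. I know of no earlier proof of the Bartsch–Pistoia theorem other than the original one.

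### What is new

We keep the max–min scheme of [BPW], in which a torus links with the ordered collinear configurations. The three technical parts of [BP] are replaced.

* **Compactness.** In [BP, §3] this is a blow-up analysis of a Lagrange multiplier equation, with six lemmas and a case distinction on the relative rates of collision. Here it is the computation of one directional derivative (Lemma 1). No collision rates are compared. The flow we use is automatically complete, so the study of colliding gradient lines in [K, ABF] is not needed either.
* **The bound on collinear configurations.** The case-by-case estimates of [BP, §4] become one integral formula (Lemma 2).
* **Stability.** No deformation argument for $F$ is needed. Stability follows from existence by changing $f$.

The proof covers all $N$. It uses neither (K) nor the extra inequalities for $N=4$.

Some ingredients are known. Dilating an *interior* cluster is the classical virial computation, also used in [BP, Lemma 3.4]. Patching local vector fields is the usual pseudo-gradient construction. The degree argument on a torus is standard; compare [ABF, §2].

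## 2. Dilating a cluster

Call the sets $\{x_i=x_j\}$ with $i\ne j$, and the sets $\{x_i\in\partial\Omega\}$, the *walls*. They are closed $C^2$ submanifolds of $\mathbb C^N$. They are disjoint from $M$, and they cover $\partial M=\overline\Omega^N\setminus M$.

A $C^1$ vector field $V=(V_1,\dots,V_N)$ on an open subset of $\mathbb C^N$ is *admissible* if it is tangent to all walls, that is,
$$
V_i(x)=V_j(x)\ \text{ if }x_i=x_j,\qquad V_i(x)\cdot\nu(x_i)=0\ \text{ if }x_i\in\partial\Omega .
$$

The next lemma is modelled on the half-plane. There a dilation by $\lambda$ about a boundary point leaves the Green function unchanged and adds $\frac1{2\pi}\log\lambda$ to $h$.

**Lemma 1.** *Assume (a). Every $a\in\partial M$ has an open neighbourhood $U\subset\mathbb C^N$ carrying an admissible field $V$ with $\nabla H\cdot V\ge1$ on $U\cap M$.*

*Proof.* Either two of the $a_i$ coincide at a point of $\Omega$, or some $a_i$ lies on $\partial\Omega$. Take such a point as the origin of the plane, and let $I=\{i:a_i=0\}$. On a small disc about $0$ define
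$$
X(u)=\begin{cases}u&\text{if }0\in\Omega,\\[2pt] u+\big(d(u)-u\cdot\nu(u)\big)\,\nu(u)&\text{if }0\in\partial\Omega.\end{cases}
$$
In the second case, the function $d(u)-u\cdot\nu(u)$ and its gradient $-D\nu(u)^{T}u$ vanish at $0$. So in both cases $X$ is $C^1$, with $X(0)=0$ and $DX(0)=\mathrm{Id}$. In the second case we also have $X\cdot\nu=d$, so $X$ is tangent to $\partial\Omega$.

Put $V_i(x)=X(x_i)$ for $i\in I$, and $V_i(x)=0$ for $i\notin I$. Near $a$, the points $x_i$ with $i\in I$ stay a fixed distance away from the other points. Hence $V$ is admissible near $a$.

Let a prime denote the derivative along $V$. We compute the limit of $H'$ as $x\to a$ in $M$. Terms of (2) with no index in $I$ have derivative zero. Since $V(x)\to0$, every term with bounded gradient contributes $o(1)$. This applies to $f$ and, by (A3), to $G(x_i,x_j)$ when exactly one index is in $I$. Therefore
$$
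2\pi H'=\sum_{i,j\in I}\Gamma_i\Gamma_j\,2\pi g(x_i,x_j)'-\sum_{i,j\in I,\ i\ne j}\Gamma_i\Gamma_j\big(\log|x_i-x_j|\big)'+o(1). \tag{3}
$$
For $i,j\in I$, the continuity of $DX$ at $0$ gives
$$
(x_i-x_j)'=X(x_i)-X(x_j)=x_i-x_j+o(1)\,|x_i-x_j|. \tag{4}
$$
So $(\log|x_i-x_j|)'\to1$ for $i\ne j$, and the second sum in (3) tends to $Q(I)$.

If $0\in\Omega$, then $|I|\ge2$ and $\nabla g$ is bounded near $(0,0)$. Hence
$$
2\pi H'\to-Q(I)\ne0 .
$$

If $0\in\partial\Omega$, then for $i\in I$ we have $d(x_i)'=d(x_i)$ and $\nu(x_i)'=o(1)$. Differentiate $x_i^*-x_j=(x_i-x_j)-2d(x_i)\nu(x_i)$ and use (4). For all $i,j\in I$, including $i=j$, this gives
$$
(x_i^*-x_j)'=x_i^*-x_j+o(1)\big(|x_i-x_j|+d(x_i)\big).
$$
By (1), $(\log|x_i^*-x_j|)'\to1$. By (A4), it follows that $2\pi g(x_i,x_j)'\to1$. Hence
$$
2\pi H'\to\sum_{i,j\in I}\Gamma_i\Gamma_j-Q(I)=\sum_{i\in I}\Gamma_i^2>0 .
$$

In both cases $H'$ has a limit $c\ne0$. The field $2V/c$ has the required property on a small neighbourhood of $a$. ∎

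## 3. Collinear configurations

Let
$$
L=\{x\in M:\ x_{k+1}-x_k\text{ is a positive real number for }k=1,\dots,N-1\}.
$$

**Lemma 2.** *Assume (b). Then $H$ is bounded above on $L$.*

*Proof.* Uniformly for $u\ne v$ in $\Omega$,
$$
2\pi G(u,v)=\log\Big(1+\frac{d(u)}{|u-v|}\Big)+O(1). \tag{5}
$$
For $u,v\in\Omega_0$ this follows from (A4) and (1). For $|u-v|\ge\varepsilon_0/2$ it follows from (A3). All other pairs lie in a compact subset of $\Omega\times\Omega$, on which $g$ and $\log(d(u)+|u-v|)$ are bounded.

For $x\in L$ put
$$
\ell_k=x_{k+1}-x_k,\qquad t_k=\log\big(1+d(x_k)/\ell_k\big)>0 .
$$
Let $i<j$ and $\ell=x_j-x_i=\ell_i+\dots+\ell_{j-1}$. For $i\le k<j$ we have $|d(x_i)-d(x_k)|\le\ell$. So $1+d(x_i)/\ell$ and $1+d(x_k)/\ell$ differ by a factor of at most $2$. Moreover, $\ell_k\le\ell$ for all these $k$, and $\ell_k\ge\ell/N$ for at least one of them. Thus (5) gives, uniformly on $L$,
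$$
2\pi G(x_i,x_j)=\min_{i\le k<j}t_k+O(1).
$$

For $s>0$, cut the list $1,\dots,N$ between $k$ and $k+1$ whenever $t_k\le s$. This gives a partition $P_s$ into blocks of consecutive indices. Two indices $i<j$ lie in the same block exactly when $s<\min_{i\le k<j}t_k$. Therefore
$$
2\pi\sum_{i\ne j}\Gamma_i\Gamma_jG(x_i,x_j)=\int_0^\infty\sum_{I\in P_s}Q(I)\,ds+O(1).
$$
The integrand is nonpositive by (b), since $Q$ vanishes on singletons. The remaining terms of (2) are bounded above, because $h$ and $f$ are. ∎

## 4. Proof of the Theorem

**Existence.** Suppose that $H$ has no critical point. Then the conclusion of Lemma 1 also holds at every $a\in M$: take the constant field $2\nabla H(a)/|\nabla H(a)|^2$ on a small ball in $M$.

Cover the compact set $\overline\Omega^N$ by finitely many of these neighbourhoods, and patch the fields with a smooth partition of unity. Admissibility is a pointwise linear condition. We therefore obtain a compactly supported admissible field $V$ on $\mathbb C^N$ with $\nabla H\cdot V\ge1$ on $M$.

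The flow $\varphi_t$ of $V$ exists for all $t\in\mathbb R$. It preserves each wall, because $V$ is tangent to it. Hence an orbit starting in $M$ never meets a wall and so stays in $M$. Consequently
$$
H(\varphi_t(x))\ge H(x)+t\qquad(x\in M,\ t\ge0). \tag{6}
$$

Let $T=(S^1)^{N-1}$, and choose a disc $B(z,r)\subset\Omega$. Define $\Theta:M\to T$ and $\sigma:T\to M$ by
$$
\Theta(x)_k=\frac{x_{k+1}-x_k}{|x_{k+1}-x_k|},\qquad \sigma(\zeta)_j=z+r\sum_{1\le k<j}2^{-k}\zeta_k .
$$
The points $\sigma(\zeta)_j$ lie in the disc. They are distinct because $2^{-i}>\sum_{i<k<j}2^{-k}$. Clearly $\Theta\circ\sigma=\mathrm{id}_T$ and $L=\Theta^{-1}(1,\dots,1)$.

For each $t\ge0$, the map $\Theta\circ\varphi_t\circ\sigma:T\to T$ is homotopic to the identity. It has degree one, so it is onto. Thus $\varphi_t(\sigma(T))$ meets $L$, and (6) gives
$$
\sup_LH\ \ge\ \min_T(H\circ\sigma)+t\qquad\text{for all }t\ge0 .
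$$
This contradicts Lemma 2. Hence $Z\neq\emptyset$, for every choice of $f$.

**Compactness.** The set $Z$ is closed in $M$. By Lemma 1 it does not accumulate at $\partial M$. So it is compact.

**Statement 1.** Choose a smooth function $\chi$, supported in the interior of $K$ and equal to $1$ on an open set $W\supset Z$. The function
$$
\widetilde H=H+\chi\,(F-H)
$$
is again of the form (2), with $f+\chi(F-H)\in C^1(\overline\Omega^N)$ in place of $f$. By the existence statement, it has a critical point $x$.

Outside $K$ we have $\nabla\widetilde H=\nabla H\ne0$. On the compact set $K\setminus W$, $|\nabla H|$ has a positive lower bound, while $|\nabla\widetilde H-\nabla H|\le C\delta$ with $C$ depending only on $\chi$. So if $\delta$ is small, then $x\in W$. Since $\widetilde H=F$ on $W$, the point $x$ is a critical point of $F$.

**Statement 2.** This holds because $K$ is compact and $|\nabla H(x^n)|\le\|F_n-H\|_{C^1(K)}\to0$. ∎

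## 5. Complements

**Kuhl's condition (K) is unnecessary.** Suppose that the signs of the $\Gamma_i$ alternate and the $|\Gamma_i|$ are monotone. For a set $I$ of consecutive indices we then have $|\sum_{I}\Gamma_i|\le\max_I|\Gamma_i|$, so (b) holds. Thus [K, Theorem 1.1] is true without (K).

The same goes for [K, Theorem 1.2]: *if $\Omega$ is not simply connected, the Theorem holds under (a) alone.* Only the linking changes, and we use the one that goes back to [dPKM]. Place the origin inside a hole of $\Omega$. Take disjoint loops $\gamma_1,\dots,\gamma_N:S^1\to\Omega$ parallel to the boundary of the hole, each winding once about $0$. Take distinct $\omega_1,\dots,\omega_N\in S^1$, and set
$$
T=(S^1)^N,\qquad \sigma(\zeta)_i=\gamma_i(\zeta_i),\qquad \Theta(x)_i=\frac{x_i}{|x_i|},\qquad L=\Theta^{-1}(\omega_1,\dots,\omega_N).
$$
Then $\Theta\circ\sigma$ is homotopic to the identity. On $L$ the points $x_i$ are uniformly separated, so $H$ is bounded above there by (A2) and (A3). The rest of Section 4 applies unchanged.

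**Multiplicity for two vortices.** For $N=2$ and $\Gamma_1\Gamma_2<0$, [BP, Theorem 2.1] also counts critical points. Every $F\in C^1(M)$ that is uniformly close to $H$ on a suitable compact set $K$ has at least $\operatorname{cat}M$ critical points in $K$. If $F$ is invariant under exchanging $x_1$ and $x_2$, it has at least $\operatorname{cat}(M/\mathbb Z_2)$ pairs of them. This case has no compactness difficulty, and we recall the standard argument for completeness.

The spaces $M$ and $M/\mathbb Z_2$ have the homotopy type of finite complexes, so they deform into compact subsets. Choose an exchange-invariant compact set $K_0\subset M$ that has full category in $M$ and whose image has full category in $M/\mathbb Z_2$. By (A1) and (A2), $H\to-\infty$ at $\partial M$. So there is an invariant compact $K\subset M$ whose interior contains $\{H\ge\min_{K_0}H-2\}$.

If $|F-H|<1$ on $K$, then $\{x\in K:F(x)\ge\min_{K_0}F\}$ is a compact subset of the interior of $K$ and contains $K_0$. The Lusternik–Schnirelmann theorem, applied to this superlevel set or to its quotient, gives the two counts. Convergence of the critical points follows as in statement 2.

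**Steady Euler flows.** The application in [BP, Theorem 2.4] combines the reduction method of Cao, Liu and Wei [CLW] with statements 1 and 2. It uses nothing from their proofs, so that deduction is unchanged.

**Scope.** Condition (b) holds in a neighbourhood of $\Gamma=((-1)^i)_i$, and (a) fails only on finitely many quadrics. So for every $N$ the Theorem covers an open dense set of vorticities near this point. It covers the point itself only for $N\le4$, as in [BP], because three unit vortices of one sign and one of the other have $Q=0$.
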